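\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fbl}{\operatorname{FBL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\weak}{\mathrm{weak}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Two short proofs for free Banach lattices]{Short proofs of two theorems on Banach lattices of positively homogeneous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Laustsen and Tradacete on the free $p$-convex Banach lattice $\fbl^p[E]$. One separates $\fbl^p[E]$ from the weak* continuous functions dominated by its generators, and the other represents lattice homomorphisms as composition operators. Both follow from an elementary comparison principle. The first proof uses only the classical Dvoretzky--Rogers Theorem, applies to every infinite-dimensional Banach space~$E$, and gives a single function that works for all $1\le p<\infty$. The second does not use the universal property.
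\end{abstract}

\maketitle

\section{Introduction}
\noindent
Free Banach lattices translate questions about Banach spaces and operators into questions about Banach lattices and lattice homomorphisms. They were introduced over sets by de~Pagter and Wickstead~\cite{dePW}, over Banach spaces by Avil\'es, Rodr\'{\i}guez and Tradacete~\cite{ART}, and in the $p$-convex setting in~\cite{JLTTT}; a systematic account is~\cite{OTTT}. They are characterized by a universal property, but we shall work only with their realization as lattices of functions, which we now recall.

Let $E$ be a real Banach space with closed unit ball~$B_E$, and let $1\le p<\infty$. Write $H[E]$ for the vector lattice, under the pointwise operations, of all $f\colon E^*\to\R$ such that $f(tx^*)=tf(x^*)$ for $t\ge0$ and $x^*\in E^*$. For $x_1^*,\ldots,x_m^*\in E^*$ and $f\in H[E]$, put
\begin{align*}
\lVert(x_j^*)_{j=1}^m\rVert_{p,\weak}&=\sup_{x\in B_E}\Bigl(\sum_{j=1}^m|x_j^*(x)|^p\Bigr)^{\frac1p},\\
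\lVert f\rVert_{\fbl^p[E]}&=\sup\biggl\{\Bigl(\sum_{j=1}^m|f(x_j^*)|^p\Bigr)^{\frac1p} : m\in\N,\ \lVert(x_j^*)_{j=1}^m\rVert_{p,\weak}\le1\biggr\}.
\end{align*}
The functions of finite norm form a Banach lattice~$H^p[E]$. It contains the evaluations $\delta_x\colon x^*\mapsto x^*(x)$, with $\lVert\delta_x\rVert_{\fbl^p[E]}=\lVert x\rVert$ for $x\in E$, and $\fbl^p[E]$ is the closed sublattice that they generate.

This note concerns two theorems of Laustsen and Tradacete~\cite{LT}: the one that has the longest proof in their paper, and the one that they name as their main result on homomorphisms.
\begin{itemize}
\item \emph{Separation} \cite[Theorem~4.3]{LT}. If $E$ has an infinite-dimensional separable quotient, then some $f\in H[E]$ is weak* continuous on~$B_{E^*}$ and dominated by a finite sum of functions~$|\delta_x|$, but lies outside~$\fbl^p[E]$.
\item \emph{Representation} \cite[Theorem~6.4]{LT}. Each lattice homomorphism $T$ from $\fbl^p[E]$ to $\fbl^p[F]$ is composition with a unique map $F^*\to E^*$. This map is positively homogeneous, is weak* continuous on the unit ball, and computes~$\lVert T\rVert$.
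\end{itemize}

The original proof of the separation theorem approximates~$f$ by a lattice combination of finitely many evaluations~$\delta_{v_i}$, and tests the difference on perturbations of a fixed functional. The perturbations have to vanish at every~$v_i$. This is where the separable quotient enters, together with a reworking of the proof of the Dvoretzky--Rogers Theorem and a division into the cases $p<2$ and $p\ge2$.

Ianina and Oikhberg \cite[Theorem~6.3]{IO} recently removed the quotient hypothesis, and showed moreover that the inclusion in question is not regular. They did so as an application of their study of functions induced by operators, which draws on $p$-summing and $p$-compact operators. A closely related lemma of Pariente-Mart\'{\i}n and Tradacete \cite[Lemma~4.11]{PMT} treats support functions of compact sets by restricting an operator that is not $p$-summing to subspaces of finite codimension. These two papers are the closest recent work. We compare with them on the basis of their statements and the tools they set up, as we have not seen these two proofs in full.

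Our simplification is that the perturbations need not vanish at the~$v_i$: it is enough that they be \emph{small on average}. The Dvoretzky--Rogers Theorem, used just as it appears in textbooks, gives one sequence $(z_n^*)$ that is small on average although $\lVert z_n^*\rVert\to\infty$. The first property forces $h(x^*+z_n^*)$ to approach $h(x^*)$ in mean for every $h\in\fbl^p[E]$. The second lets us write down a non-zero weak* continuous function that vanishes on every ball $z_n^*+B_{E^*}$. No approximating lattice expression has to be examined, and neither operator ideals nor a varying family of finite-codimensional subspaces is needed.

Apart from possessing the averaging step, the argument is built from known ideas. Our function is a variant of the function $|\delta_e|\wedge\bigvee_n|\delta_{y_n}|$ of~\cite{LT}, and perturbing a fixed functional is also their idea. Sequences that tend to infinity in norm but are weakly null on average occur in the work of Connor, Ganichev and Kadets~\cite{CGK}.

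Section~\ref{S:2} contains the comparison principle on which both proofs rest. In Section~\ref{S:3} we prove the separation theorem for every infinite-dimensional space (Theorem~\ref{T:sep}) and recover the non-regularity theorem of~\cite{IO}. In Section~\ref{S:4} we prove the representation theorem (Theorem~\ref{T:rep}). There the saving is more modest: the inducing map is defined as in~\cite{LT}, but the universal property and the auxiliary composition operators on~$H^p[E]$ are no longer required. No result of \cite{IO,LT,PMT} is used in either proof.

\section{Lattices of positively homogeneous functions and a comparison principle}\label{S:2}
\noindent
Following the notation of~\cite{LT}, we consider the sublattices
\begin{align*}
H_{w^*}[E]&=\{f\in H[E] : f\ \text{is weak* continuous on}\ B_{E^*}\},\\
I_{w^*}[E]&=\Bigl\{f\in H_{w^*}[E] : |f|\le\sum_{j=1}^m|\delta_{x_j}|\ \text{for some}\ m\in\N,\ x_1,\ldots,x_m\in E\Bigr\}
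\end{align*}
of~$H[E]$. The second is contained in~$H^p[E]$, and $\overline{I_{w^*}[E]}$ denotes its closure there. The next lemma collects three known facts (compare \cite[Lemmas~2.1 and~3.4]{LT}), with their proofs.

\begin{lem}\label{L:basic}
Let $E$ be a Banach space and $1\le p<\infty$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{L:basic1} For $f\in H^p[E]$ and $x_1^*,\ldots,x_m^*\in E^*$,
\begin{equation}\label{E:basic}
\Bigl(\sum_{j=1}^m|f(x_j^*)|^p\Bigr)^{\frac1p}\le\lVert f\rVert_{\fbl^p[E]}\,\lVert(x_j^*)_{j=1}^m\rVert_{p,\weak}.
\end{equation}
In particular, $|f(x^*)|\le\lVert f\rVert_{\fbl^p[E]}\lVert x^*\rVert$ for $x^*\in E^*$.
\item\label{L:basic2} $\fbl^p[E]\subseteq\overline{I_{w^*}[E]}\subseteq H_{w^*}[E]$.
\item\label{L:basic3} If $(y_n)$ is a norm-null sequence in~$E$, then the pointwise supremum $\bigvee_{n}|\delta_{y_n}|$ belongs to~$H_{w^*}[E]$.
\end{enumerate}
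\end{lem}

\begin{proof}
\ref{L:basic1}. Rescale the tuple and use the definition of the norm.

\ref{L:basic2}. The set $\overline{I_{w^*}[E]}$ is a closed sublattice containing every~$\delta_x$, which gives the first inclusion. The second holds because, by~\ref{L:basic1}, norm convergence implies uniform convergence on~$B_{E^*}$.

\ref{L:basic3}. On~$B_{E^*}$, the supremum differs from the weak* continuous function $\bigvee_{n\le m}|\delta_{y_n}|$ by at most $\sup_{n>m}\lVert y_n\rVert$.
\end{proof}

Lattice homomorphisms that agree on the generators agree everywhere. We shall use the following asymptotic form of this fact, a routine statement of Korovkin type.

\begin{lem}\label{L:compare}
For $N\in\N$, let $X_N$ be a Banach lattice, and let $U_N$ and $V_N$ be lattice homomorphisms from $\fbl^p[E]$ to~$X_N$. Suppose that $\sup_N(\lVert U_N\rVert+\lVert V_N\rVert)<\infty$ and that $\lVert U_N\delta_x-V_N\delta_x\rVert\to0$ for every $x\in E$. Then $\lVert U_Nh-V_Nh\rVert\to0$ for every $h\in\fbl^p[E]$.
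\end{lem}

\begin{proof}
The functions $h$ that satisfy the conclusion form a subspace containing every~$\delta_x$. It is closed because the operators are uniformly bounded, and it is a sublattice because
\[ \bigl|U_N|h|-V_N|h|\bigr|=\bigl||U_Nh|-|V_Nh|\bigr|\le|U_Nh-V_Nh|. \qedhere \]
\end{proof}

\section{$I_{w^*}$ vs.\ $\fbl^p$ in infinite dimensions}\label{S:3}
\noindent
We prove the separation theorem in the following stronger form.

\begin{thm}\label{T:sep}
Let $E$ be an infinite-dimensional Banach space. There is a non-zero function $f\ge0$ in $I_{w^*}[E]$ such that, for every $1\le p<\infty$, the only $h\in\fbl^p[E]$ with $|h|\le f$ is $h=0$. In particular, for every $1\le p<\infty$,
\[ I_{w^*}[E]\nsubseteq\fbl^p[E]\qquad\text{and}\qquad\fbl^p[E]\subsetneq\overline{I_{w^*}[E]}. \]
\end{thm}

The only external result that the proof requires is the Dvoretzky--Rogers Theorem (see \cite{DR} or \cite[Theorem~1.2]{DJT}).

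\begin{thm}\label{T:DR}
Let $Z$ be an infinite-dimensional Banach space, and let $(\lambda_n)$ be a square-summable sequence of positive numbers. Then $Z$ contains unit vectors~$u_n$ such that $\sum_n\lambda_nu_n$ converges unconditionally. In particular, the norms of the sums $\sum_{n=1}^N\pm\lambda_nu_n$ are bounded uniformly in $N$ and the signs.
\end{thm}

We first show that the elements of $\fbl^p[E]$ do not detect perturbations that are small on average.

\begin{lem}\label{L:mean}
Let $1\le p<\infty$, and let $(z_n^*)$ be a sequence in~$E^*$ such that
\begin{equation}\label{E:small}
\varepsilon_N:=\sup_{x\in B_E}\Bigl(\frac1N\sum_{n=1}^N|z_n^*(x)|^p\Bigr)^{\frac1p}\underset{N\to\infty}\longrightarrow0.
\end{equation}
Then, for every $h\in\fbl^p[E]$ and $x^*\in E^*$,
\[ \frac1N\sum_{n=1}^N|h(x^*+z_n^*)-h(x^*)|^p\underset{N\to\infty}\longrightarrow0. \]
\end{lem}

\begin{proof}
Let $X_N$ be $\R^N$ with the norm $\bigl(\frac1N\sum_{n=1}^N|t_n|^p\bigr)^{1/p}$, and define lattice homomorphisms from $\fbl^p[E]$ to~$X_N$ by
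\[ U_Nh=\bigl(h(x^*+z_n^*)\bigr)_{n=1}^N\qquad\text{and}\qquad V_Nh=\bigl(h(x^*)\bigr)_{n=1}^N. \]
By \eqref{E:basic} and the triangle inequality, $\lVert U_N\rVert\le\lVert x^*\rVert+\varepsilon_N$ and $\lVert V_N\rVert\le\lVert x^*\rVert$. Since $U_N\delta_x-V_N\delta_x=(z_n^*(x))_{n=1}^N$ has norm at most $\varepsilon_N\lVert x\rVert$, Lemma~\ref{L:compare} applies.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:sep}}]
Fix a unit vector $e\in E$, and apply Theorem~\ref{T:DR} to the hyperplane $\{x^*\in E^* : x^*(e)=0\}$ with $\lambda_n=n^{-2/3}$. We obtain unit vectors $u_n^*\in E^*$ and a constant~$K$ such that $u_n^*(e)=0$ and
\[ \sum_{n=1}^\infty n^{-2/3}|u_n^*(x)|\le K\qquad(x\in B_E). \]
Put $r_n=6+\log n$ and $z_n^*=r_nu_n^*$. This sequence satisfies~\eqref{E:small} for every $1\le p<\infty$. Indeed, for $x\in B_E$ we have $|u_n^*(x)|\le1$, so
\[ \frac1N\sum_{n=1}^N|z_n^*(x)|^p\le\frac{r_N^p}{N}\sum_{n=1}^N|u_n^*(x)|\le\frac{Kr_N^p}{N^{1/3}}\underset{N\to\infty}\longrightarrow0. \]

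As $\lVert z_n^*\rVert=r_n$, we can choose $y_n\in E$ with $z_n^*(y_n)=2$ and $\lVert y_n\rVert\le3/r_n\le\frac12$. Define
\begin{equation}\label{E:f}
f=\Bigl(|\delta_e|-\bigvee_{n\in\N}|\delta_{y_n}|\Bigr)^+.
\end{equation}
Since $\lVert y_n\rVert\to0$ and $0\le f\le|\delta_e|$, Lemma~\ref{L:basic}\ref{L:basic3} shows that $f\in I_{w^*}[E]$. Also $f\ne0$, because $f(e^*)\ge\frac12$ when $e^*(e)=\lVert e^*\rVert=1$. On the other hand,
\[ f(x^*+z_n^*)=0\qquad(x^*\in B_{E^*},\ n\in\N), \]
because $|(x^*+z_n^*)(e)|\le1$ while $(x^*+z_n^*)(y_n)\ge\frac32$.

Now suppose that $h\in\fbl^p[E]$ and $|h|\le f$, and let $x^*\in B_{E^*}$. Then $h(x^*+z_n^*)=0$ for every~$n$, so Lemma~\ref{L:mean} gives $h(x^*)=0$. Hence $h=0$. In particular $f\notin\fbl^p[E]$, and the proper inclusion follows from Lemma~\ref{L:basic}\ref{L:basic2}.
\end{proof}

Recall that a sublattice is \emph{regular} if infima computed in it are also infima in the ambient lattice. The same function yields the theorem of Ianina and Oikhberg.

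\begin{cor}\label{C:regular}
Let $E$ be an infinite-dimensional Banach space and $1\le p<\infty$. Then $\fbl^p[E]$ is not regular in any sublattice of $H[E]$ that contains both $\fbl^p[E]$ and~$I_{w^*}[E]$.
\end{cor}

\begin{proof}
The functions $h_m=\bigl(|\delta_e|-\bigvee_{n\le m}|\delta_{y_n}|\bigr)^+$ belong to $\fbl^p[E]$ and decrease pointwise to the function~$f$ in~\eqref{E:f}. If $h\in\fbl^p[E]$ is a lower bound for them, then $h^+\le f$, so $h^+=0$. Thus their infimum in $\fbl^p[E]$ is~$0$, although they have the non-zero positive lower bound $f\in I_{w^*}[E]$.
\end{proof}

The statement of \cite[Theorem~6.3]{IO} also allows an isometric embedding $J\colon E\to F$. This case follows by composing with the surjection~$J^*$, which is an injective lattice homomorphism from $H[E]$ to~$H[F]$ and takes $f$ into~$I_{w^*}[F]$.

\begin{rem}
Some form of the Dvoretzky--Rogers Theorem is unavoidable. If the identity on~$E^*$ were $p$-summing, then the $\fbl^p$-norm would be equivalent to the uniform norm on~$B_{E^*}$, and $\fbl^p[E]$ would equal $H_{w^*}[E]$ by \cite[Proposition~2.2]{OTTT}.
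\end{rem}

\begin{rem}
Theorem~\ref{T:sep}, like \cite[Theorem~6.3]{IO}, implies that the sublattice generated by the evaluations is not order dense in $H_{w^*}[E]$ when $E$ is infinite-dimensional. Such order density is invoked in the proof of Proposition~4.5 of the April 2024 version of~\cite{LT}, but it plays no part in the two theorems treated here.
\end{rem}

\section{Lattice homomorphisms as composition operators}\label{S:4}
\noindent
Real-valued lattice homomorphisms on a free Banach lattice are point evaluations, as they are, up to a scalar, on a $C(K)$-space; see \cite{dePW} and \cite[Section~2]{ART}. The resulting description of homomorphisms between free Banach lattices appears in \cite[Section~10]{OTTT} as well as in~\cite{LT}. We derive it, with the norm formula, from Section~\ref{S:2} alone.

For a positively homogeneous map $\Phi\colon F^*\to E^*$, the relevant quantity from~\cite{LT} is
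\[ \lVert\Phi\rVert_p=\sup\bigl\{\lVert(\Phi(y_j^*))_{j=1}^m\rVert_{p,\weak} : m\in\N,\ y_j^*\in F^*,\ \lVert(y_j^*)_{j=1}^m\rVert_{p,\weak}\le1\bigr\}. \]
Interchanging this supremum with the one that defines the weak norm on~$E^*$ gives
\begin{equation}\label{E:swap}
\lVert\Phi\rVert_p=\sup_{x\in B_E}\lVert\delta_x\circ\Phi\rVert_{\fbl^p[F]}.
\end{equation}

\begin{thm}\label{T:rep}
Let $E$ and $F$ be Banach spaces, let $1\le p<\infty$, and let $T$ be a lattice homomorphism from $\fbl^p[E]$ to $\fbl^p[F]$. Exactly one map $\Phi\colon F^*\to E^*$ satisfies $Tf=f\circ\Phi$ for all $f\in\fbl^p[E]$. Moreover:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{T:rep1} $\Phi$ is positively homogeneous and weak*-to-weak* continuous on~$B_{F^*}$;
\item\label{T:rep2} $\lVert\Phi\rVert_p=\lVert T\rVert$.
\end{enumerate}
\end{thm}

\begin{proof}
As a positive operator between Banach lattices, $T$ is bounded. Hence $\Phi(y^*)(x)=(T\delta_x)(y^*)$ defines an element $\Phi(y^*)$ of~$E^*$ for each $y^*\in F^*$, and $\Phi$ is the only map such that
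\begin{equation}\label{E:coord}
\delta_x\circ\Phi=T\delta_x\qquad(x\in E).
\end{equation}
For fixed~$y^*$, the bounded real-valued lattice homomorphisms $f\mapsto(Tf)(y^*)$ and $f\mapsto f(\Phi(y^*))$ agree on every~$\delta_x$. They therefore coincide, by Lemma~\ref{L:compare} for constant sequences. Thus $Tf=f\circ\Phi$.

\ref{T:rep1}. Both properties can be checked on the scalar functions $\delta_x\circ\Phi$, and these belong to $H_{w^*}[F]$ by~\eqref{E:coord} and Lemma~\ref{L:basic}\ref{L:basic2}.

\ref{T:rep2}. Equations \eqref{E:swap} and~\eqref{E:coord} give $\lVert\Phi\rVert_p\le\lVert T\rVert$. Conversely, \eqref{E:basic} with $x_j^*=\Phi(y_j^*)$ gives $\lVert f\circ\Phi\rVert_{\fbl^p[F]}\le\lVert\Phi\rVert_p\lVert f\rVert_{\fbl^p[E]}$, so $\lVert T\rVert\le\lVert\Phi\rVert_p$.
\end{proof}

\end{document}
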